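\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega_{0\beta}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\Large\textbf{Morse index and angular monotonicity for semilinear PDEs in sector-like domains, without convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semilinear elliptic equations in a sector-like domain, with Neumann conditions on the two flat faces and Dirichlet data independent of the angle $\theta$. For an arbitrary nonlinearity, we prove that the number of nodal domains of $u_\theta$ is at most the Morse index of $u$. In particular, the monotonicity theorem of Gladiali and Greco for index at most one needs neither convexity nor regularity of the domain. The bound extends to unbounded domains under a growth condition, which we show to be optimal. Two constructions mark the limits of the result. The first disproves the conjecture of Gladiali and Greco on solutions of index two, with a convex nonlinearity. The second gives, in the whole disc and in every planar annulus, a positive solution of index one with no axis of symmetry. Thus convexity cannot be dropped from Pacella's symmetry theorem.
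\end{abstract}

\section{Introduction}

This paper concerns the dependence on the angular variable of solutions of semilinear elliptic equations in a sector. We use cylindrical coordinates $(r,\theta,z)$ in dimension $N\ge2$ and write $y=(r,z)$; the variable $z$ is absent if $N=2$. Given a connected open set $\omega\subset(0,+\infty)\times\R^{N-2}$ and a number $\beta>0$, let
\[
\Om=\omega\times(0,\beta),\qquad \Gamma_{\!\alpha}=\omega\times\{\alpha\},\qquad \gamma_{0\beta}=\partial\omega\times[0,\beta].
\]
Gradient, Laplacian and volume refer to the flat metric $dr^2+r^2d\theta^2+|dz|^2$, so $\Om$ is an ordinary sector of a solid of revolution when $\beta<2\pi$. No regularity of $\partial\omega$ is required. The problem under study is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=f(y,u)\qquad&\text{in }\Om,\\
u=g(y)&\text{on }\gamma_{0\beta},\\
u_\theta=0&\text{on }\Gamma_{\!0}\cup\Gamma_{\!\beta},
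\end{array}\right.
\end{equation}
where $f$ and $f'=\partial f/\partial u$ are continuous on $\overline\omega\times\R$. Solutions are understood to be in
\[
C^2(\Om)\cap C^1(\omega\times[0,\beta])\cap C^0(\overline\omega\times[0,\beta]).
\]
The function $g$ only records that the boundary values do not depend on $\theta$; on the axis $r=0$ this is just continuity of $u$ in the Euclidean sense. We set $L_u=-\Delta-f'(y,u)$ and
\[
\B(\varphi,\psi)=\int_{\Om}\big(\nabla\varphi\cdot\nabla\psi-f'(y,u)\,\varphi\psi\big)\,dx,\qquad Q(\varphi)=\B(\varphi,\varphi).
\]
The Morse index $m(u)$ is the supremum of the dimensions of the subspaces of $\mathcal T=C^1_c(\omega\times[0,\beta])$ on which $Q$ is negative definite. We denote by $n(u_\theta)$ the number of nodal domains of $u_\theta$, that is, of connected components of $\{u_\theta\neq0\}$ in $\Om$.

\begin{theorem}\label{main}
Let $\omega$ be bounded and let $u$ solve \eqref{P}. Then $u_\theta\in H^1_0(\Om)$ and
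\begin{equation}\label{bound}
n(u_\theta)\le m(u).
\end{equation}
In particular:
\begin{enumerate}
\item If $m(u)=0$, then $u$ does not depend on $\theta$.
\item If $m(u)=1$, then either $u_\theta\equiv0$ or $u_\theta$ has no zeros in $\Om$. In the second case the first Dirichlet eigenvalue of $L_u$ is zero, with eigenfunction $u_\theta$.
\item If $m(u)\le3$ and $u$ is symmetric about $\Gamma_{\!\beta/2}$, then either $u_\theta\equiv 0$ or $u$ is strictly monotone in $\theta$ in each half of $\Om$.
\end{enumerate}
\end{theorem}

Gladiali and Greco \cite[Theorem 1.1]{GG} proved Claims 1 and 2 for $f$ convex in $u$, in sectors of Lipschitz domains, assuming $u,u_\theta\in H^1(\Om)$. They state the hypothesis on the index through the eigenvalues $\lambda_k$ of $L_u$ in a Sobolev space containing $\mathcal T$. Since $\lambda_{k+1}\ge0$ implies $m(u)\le k$, Theorem~\ref{main} contains their result.

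They also conjectured \cite[Example 5.1]{GG} that the only new behavior at index two, i.e.\ when $\lambda_2<0\le\lambda_3$, is symmetry about the bisector with monotonicity in each half. Claim 3 shows that the monotonicity follows from the symmetry. The symmetry itself can fail.

\begin{theorem}\label{two}
Let $\Om$ be any sector of a disc or of a planar annulus. There exist a smooth function $f(r,u)$, convex in $u$, and a positive solution of \eqref{P}, vanishing on the circular arcs, which has Morse index two (with $\lambda_2<0\le\lambda_3$) and is neither monotone in $\theta$ nor symmetric about $\Gamma_{\!\beta/2}$.
\end{theorem}

Once convexity is removed in sectors, the natural question is whether it can be removed in the whole disc or annulus. There, solutions of index one are known to be symmetric about an axis, and monotone in the angle on both sides of it, when $f$ or $f'$ is convex in $u$ \cite{Pacella,PW}; see also \cite{Gladiali}. The answer is negative.

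\begin{theorem}\label{disc}
Let $A\subset\R^2$ be a disc or an annulus centered at the origin. There exist a smooth function $f(r,u)$ and a positive solution of
\[
-\Delta u=f(|x|,u)\ \text{ in }A,\qquad u=0\ \text{ on }\partial A,
\]
which has Morse index one in $H^1_0(A)$ and is not symmetric about any line.
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{prel} and~\ref{proofmain}, and carried over to cylinders in Section~\ref{cyl}. Section~\ref{examples} shows that \eqref{bound} is sharp and proves Theorem~\ref{two}. Theorem~\ref{disc} is proved in Section~\ref{proofdisc}. The last two sections treat unbounded domains and determine the optimal growth condition (Theorems~\ref{unb} and~\ref{sharp}).

\begin{remark}
The proof in \cite{GG} uses rotating planes, and convexity serves to compare $u$ with its reflections. We use Courant's nodal argument instead. The idea of testing $Q$ with derivatives of $u$ goes back to \cite{CH,Matano}. For the Allen--Cahn equation in the whole space, nodal domains of directional derivatives are bounded in terms of the index in \cite[Proposition 6.1]{WW}; see also \cite[Lemma 2.1]{AC}. The point that leads to \eqref{bound} is that $u_\theta$ satisfies a Dirichlet condition on the faces, where the test functions are free. We exploit it by extension by zero and unique continuation, a device already present in \cite[Lemma 3.2]{GG}. Greco and Weth \cite[Section 5]{GW} use boundary unique continuation in a similar way, for general autonomous $f$, to bound from below the index of symmetric solutions of Neumann problems in boxes.

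Concerning Theorem~\ref{disc}, the closest examples we know are those of Arioli and Koch \cite{AK}, who found in the disc a solution of index two whose modulus has only one reflection symmetry. Our constructions rest on the persistence of isolated local minimizers in singular limits, as in Kohn and Sternberg \cite{KS}. They are planar, and $f$ depends on $r$. We do not decide whether Theorems~\ref{two} and~\ref{disc} hold with an autonomous $f$, nor whether Theorem~\ref{disc} holds in balls of dimension $N\ge3$.
\end{remark}

\section{Preliminary results}\label{prel}

In this section $\omega$ may be unbounded. As in \cite{GG}, we extend $u$ by even reflections in the faces. This gives a $2\beta$-periodic weak solution of class $C^1$ on the flat manifold $\mathcal M=\omega\times\R$. For $h>0$ put
\[
w_h(y,\theta)=\frac{u(y,\theta+h)-u(y,\theta-h)}{2h}.
\]
The function $w_h$ is continuous on $\overline\omega\times\R$, vanishes on $\gamma_{0\beta}\cup\Gamma_{\!0}\cup\Gamma_{\!\beta}$, and satisfies $-\Delta w_h=c_hw_h$. Here $c_h$ is an average of values of $f'$. It is bounded, uniformly in $h$, when $y$ stays bounded, and it converges locally uniformly to $f'(y,u)$ as $h\to0$. By interior $W^{2,p}$ estimates,
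\[
v:=u_\theta\in C^1(\mathcal M)\qquad\text{and}\qquad L_uv=0\ \text{ weakly in }\mathcal M.
\]
We let
\[
\mathcal V(R)=\int_{\Om\cap\{|y|<R\}}v^2\,dx,
\]
and we call \emph{cut-off} any Lipschitz function $\eta(y)$ with bounded support.

\begin{lemma}[Regularity of the angular derivative]\label{reg}
\leavevmode
\begin{enumerate}
\item If $\omega$ is bounded, then $v\in L^2(\Om)$.
\item If $\mathcal V(R)<\infty$ for all $R$, then $\eta v\in H^1_0(\Om)$ for every cut-off $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w^\e=(|w_h|-\e)^+\operatorname{sgn}w_h$. The function $\eta^2w^\e$ is Lipschitz with compact support in $\Om$. Using it to test the equation of $w_h$ gives
\[
\int|\nabla(\eta w^\e)|^2=\int\big(c_h\eta^2w_hw^\e+|\nabla\eta|^2(w^\e)^2\big).
\]
Letting $\e\to0$, we find that $\eta w_h\in H^1_0(\Om)$ and
\begin{equation}\label{cacc}
\int_{\Om}|\nabla(\eta w_h)|^2\le\int_{\Om}\big(|c_h|\,\eta^2+|\nabla\eta|^2\big)\,w_h^2 .
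\end{equation}

1. Take $\eta=1$ on $\omega$. The substitution $\theta\mapsto\pi\theta/\beta$ maps $\Om$ onto a bounded open subset of $\R^N$ and distorts the metric by bounded factors. Hence Sobolev's inequality holds in $H_0^1(\Om)$, and \eqref{cacc} yields $\|w_h\|_p\le C\|w_h\|_2$ for some $p>2$. By H\"older's inequality there is a compact set $K\subset\omega$, independent of $h$, such that
\[
\|w_h\|_{L^2((\omega\setminus K)\times(0,\beta))}\le\tfrac12\|w_h\|_{L^2(\Om)}.
\]
On $K\times[0,\beta]$ the functions $w_h$ are uniformly bounded. So they are bounded in $L^2(\Om)$, and Fatou's lemma applies.

2. The function $w_h$ is an average of translates of $v$, and both $w_h^2$ and $v^2$ are even and $2\beta$-periodic. Therefore $\int_0^\beta w_h^2\,d\theta\le\int_0^\beta v^2\,d\theta$ for every $y$. By \eqref{cacc}, $\eta w_h$ is bounded in $H^1_0(\Om)$, and its weak limit is $\eta v$.
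\end{proof}

Let $D_1,\dots,D_k\subset\Om$ be distinct nodal domains of $v$, and put $v_i=v\one_{D_i}$. Since $v$ vanishes on the boundary of $D_i$ in $\mathcal M$, the function $v_i$ is locally Lipschitz in $\mathcal M$, with $\nabla v_i=\one_{D_i}\nabla v$ almost everywhere.

\begin{lemma}[Nodal pieces]\label{pieces}
If $\mathcal V(R)<\infty$ for all $R$ and $\eta$ is a cut-off, then $\eta v_i\in H^1_0(\Om)$ and $Q(\eta v_i)=\int|\nabla\eta|^2v_i^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{reg}, $\nabla v$ is square integrable on bounded parts of $\Om$, so $\eta v_i\in H^1(\Om)$. Since $|\eta v_i|\le|\eta v|\in H^1_0(\Om)$, it follows that $\eta v_i\in H^1_0(\Om)$. We may therefore test $L_uv=0$ with $\eta^2v_i$. The result follows from the identity $\nabla v\cdot\nabla(\eta^2v_i)=|\nabla(\eta v_i)|^2-|\nabla\eta|^2v_i^2$.
\end{proof}

We recall the unique continuation principle (see e.g.\ \cite{JK}): if $c$ is locally bounded, a weak solution of $\Delta w+cw=0$ in a connected open set that vanishes on a nonempty open subset vanishes identically. Being local, it holds on $\mathcal M$.

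\begin{lemma}[Dual test functions]\label{dual}
There exist $\varphi_1,\dots,\varphi_k\in\mathcal T$ such that $\B(v_i,\varphi_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
It suffices to show that the functionals $\B(v_i,\cdot)$ are linearly independent on $\mathcal T$. Suppose that $w=\sum b_iv_i$ satisfies $\B(w,\varphi)=0$ for all $\varphi\in\mathcal T$. The function $w$ is locally Lipschitz in $\mathcal M$ and vanishes outside $\Om$, and every element of $C_c^1(\mathcal M)$ restricts to an element of $\mathcal T$. Hence $L_uw=0$ weakly in all of $\mathcal M$. By unique continuation $w\equiv0$, so every $b_i$ is zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We state the main step in a form that also covers unbounded domains.

\begin{proposition}\label{count}
Suppose that $\mathcal V(R)<\infty$ for all $R$. Suppose also that there are cut-offs $\eta_j$, equal to $1$ for $|y|\le j$, with $\e_j:=\int|\nabla\eta_j|^2v^2\to0$. Then $n(u_\theta)\le m(u)$.
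\end{proposition}

\begin{proof}
Take $k$ distinct nodal domains, and let $\varphi_i$ be as in Lemma~\ref{dual}. For $j$ large, $\eta_j=1$ near the supports of the $\varphi_i$. The $v_i$ are carried by disjoint sets, so Lemma~\ref{pieces} gives, for $\tau>0$ and $b\in\R^k$,
\[
Q\Big(\sum_i b_i(\eta_jv_i-\tau\varphi_i)\Big)\le(\e_j-2\tau+C\tau^2)\,|b|^2,
\]
where $C$ depends only on the $\varphi_i$. Choose first $\tau$ small and then $j$ large, so that the factor on the right is negative. Each $\eta_jv_i$ is an $H^1$-limit of functions in $C_c^\infty(\Om)$ supported in a fixed bounded set, on which $f'(y,u)$ is bounded. Negative definiteness survives this approximation, and so $m(u)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{reg} gives $v\in H^1_0(\Om)$. Proposition~\ref{count}, with $\eta_j=1$ on $\omega$, gives \eqref{bound} and hence Claim 1.

If $m(u)=1$ and $v\not\equiv0$, then $v$ has one nodal domain. Thus it does not change sign, and it has no zeros in $\Om$ by the strong maximum principle. Testing its equation with $\varphi^2/v$ yields
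\begin{equation}\label{picone}
Q(\varphi)=\int v^2\,|\nabla(\varphi/v)|^2\ge0\qquad\text{for }\varphi\in C^1_c(\Om).
\end{equation}
Since $Q(v)=0$, Claim 2 follows.

Under the assumptions of Claim 3, $v$ is odd about $\Gamma_{\!\beta/2}$, so its nodal domains come in mirror pairs. By \eqref{bound} each half contains at most one of them, and the strong maximum principle concludes the proof.
\end{proof}

\section{Cylindrical domains}\label{cyl}

Let now $\omega$ be a bounded connected open subset of $\R^{N-1}$, and let $\Om=\omega\times(0,\beta)$ carry the Euclidean metric $|dy|^2+d\theta^2$. The following result extends \cite[Theorem 4.1]{GG} to arbitrary nonlinearities and arbitrary index.

\begin{theorem}
All the conclusions of Theorem~\ref{main} hold for problem \eqref{P} in the cylinder $\Om$.
\end{theorem}

The arguments above apply word for word, because translations and reflections in $\theta$ are still isometries of $\omega\times\R$.

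\section{Examples}\label{examples}

\begin{example}
Equality occurs in \eqref{bound} for every value $k\ge 1$ of the index. In the sector $r_1<r<1$, $0<\theta<\beta$, the eigenfunctions of $-\Delta$ with our boundary conditions are $R_{jl}(r)\cos(j\pi\theta/\beta)$, where $j\ge0$ and $l\ge1$. Their eigenvalues $\mu_{jl}$ increase in both indices. We have $\mu_{k1}\le\mu_{01}+(k\pi/\beta r_1)^2$, while $\mu_{02}-\mu_{01}\to\infty$ as $r_1\to1$. So $\mu_{k1}<\mu_{02}$ for $r_1$ close to $1$. Then $u=R_{k1}(r)\cos(k\pi\theta/\beta)$, with $f=\mu_{k1}u$, satisfies $m(u)=n(u_\theta)=k$.
\end{example}

Theorems~\ref{two} and~\ref{disc} rely on a lemma that turns local minimizers of a chain of coupled ODEs into solutions of a scalar PDE. Let $A$ be a disc or an annulus centered at the origin, and let $G$ be either $A$ or a sector of $A$. Let $H$ be the space of functions in $H^1(G)$ vanishing on the circular part of $\partial G$. We use the conformal coordinates $(t,s)=c\,(\log r,\theta)$. The variable $s$ ranges over a set $T$, which is a circle if $G=A$ and an interval otherwise. By choosing $c>0$ we can give $T$ any length.

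Let $\Lambda>0$, and let $P_1,\dots,P_k$ be smooth functions on $\R$ with bounded second derivatives. For $W\in H^1(T)^k$ set
\begin{equation}\label{J}
J(W)=\sum_{i=1}^k\int_T\Big(\frac\Lambda2\,(W_i')^2+P_i(W_i)\Big)+\frac12\sum_{i=1}^{k-1}\int_T(W_{i+1}-W_i)^2 .
\end{equation}
Let $\mathcal A\subset H^1(T)^k$ be the affine subspace obtained by prescribing $\int_TW_i$ for $i=1,\dots,j$. Finally, let $d(W)$ be the $L^2$-distance from a given bounded set $\mathcal K\subset L^2(T)^k$.

\begin{lemma}[Thin layers]\label{layers}
Suppose that there are $\rho>0$ and $W^0\in\mathcal A$ with $d(W^0)<\rho$ and
\begin{equation}\label{barrier}
J(W^0)<\inf\{J(W):W\in\mathcal A,\ d(W)=\rho\}.
\end{equation}
Then there are a smooth $f(r,u)$ and a positive solution $u\in H$ of $-\Delta u=f(r,u)$ in $G$, satisfying \eqref{P} if $G$ is a sector, with the following properties.
\begin{enumerate}
\item $L_u$ has at most $j$ negative eigenvalues in $H$.
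\item There are functions $q_i(t)\ge0$ with compact support and constants $c_i$ such that the functions $W_i(s)=\int q_i(t)\,u(t,s)\,dt+c_i$ satisfy $d(W)<\rho$.
\item If every $-P_i'$ is convex, then $f$ is convex in $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0$ in the interior of the range of $t$. For small $\e>0$, let $\chi_1\ge0$ be smooth, with integral $1$ and support in $(t_0,t_0+\e^2)$. Let $\chi_{i+1}(t)=\chi_i(t-\e-\e^2)$. We call $(t_0,t_0+\e^2)$ and its corresponding translates the layers; they are separated by gaps of width $\e$. Put $a=\e+\Lambda\sum\chi_i$, and for $w\in H$ define
\begin{gather*}
I(w)=\iint\Big(\frac a2\,|\nabla w|^2+\sum_i\chi_iP_i(w)\Big)\,dt\,ds,\\
\bar w_i(s)=\int\chi_i\,w\,dt,\qquad D(w)=\e\iint|\nabla w|^2\,dt\,ds .
\end{gather*}
The map $w\mapsto\bar w$ is bounded from $H$ to $H^1(T)^k$, hence compact into $L^2(T)^k$. So the set $\mathcal C=\{w\in H:\bar w\in\mathcal A,\ d(\bar w)\le\rho\}$ is weakly closed. Constants below do not depend on $\e$.

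\textit{Part I. Lower bounds.} Jensen's inequality gives $\iint\chi_iw_s^2\ge\int(\bar w_i')^2$. Since a layer has width $\e^2$, we have $\iint\chi_i(w-\bar w_i)^2\le\e D(w)$. In the Taylor expansion of $P_i(w)$ about $\bar w_i$, the linear term has zero $\chi_i$-average. Therefore
\[
\iint\chi_iP_i(w)\ge\int P_i(\bar w_i)-C\e D(w).
\]
The functions $\kappa_i(t)=\int_{-\infty}^t(\chi_i-\chi_{i+1})$ are nonnegative, with $\int\kappa_i=\e+\e^2$ and $\sum\kappa_i\le1$. Moreover $\bar w_{i+1}-\bar w_i=\int\kappa_iw_t\,dt$. By the Cauchy--Schwarz inequality,
\[
\sum_i\int(\bar w_{i+1}-\bar w_i)^2\le(1+\e)\,D(w).
\]
Recall that $\bar w$ is bounded in $L^2$ for $w\in\mathcal C$, and that $P_i$ grows at most quadratically. For small $\e$ we obtain
\begin{equation}\label{lower}
I(w)\ge J(\bar w)-C\e D(w),\qquad I(w)\ge\tfrac14D(w)-C\qquad\text{on }\mathcal C.
\end{equation}

\textit{Part II. A local minimizer.} Consider the function that equals $W_i^0(s)$ on the $i$-th layer, is affine in $t$ on the gaps, and decreases linearly to zero over a fixed distance outside the first and last layers. It belongs to $\mathcal C$, and its energy is $J(W^0)+O(\e)$. By \eqref{lower} and weak lower semicontinuity, $I$ has a minimizer $w$ on $\mathcal C$, which satisfies $D(w)\le C$ and $J(\bar w)\le J(W^0)+O(\e)$. Fix $\e$ so small that \eqref{barrier} forces $d(\bar w)<\rho$.

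Then $w$ is a local minimizer of $I$ under $j$ linear constraints. It follows that, for some constants $\ell_i$ (with $\ell_i=0$ for $i>j$),
\[
-\operatorname{div}_{t,s}(a\nabla w)=\sum_i\chi_i\,\big(\ell_i-P_i'(w)\big),
\]
with Neumann conditions on the faces if $G$ is a sector. It also follows that the second variation of $I$ at $w$ is nonnegative on a subspace of $H$ of codimension $j$. By elliptic regularity and reflection in the faces, $w$ is smooth up to the boundary, except possibly at the vertex of a circular sector. Near the vertex it is harmonic with finite energy, hence continuous.

\textit{Conclusion.} Let $\psi$ be the radial solution of $-\Delta\psi=M$ in $A$, $\psi=0$ on $\partial A$. For $M$ large, $u=\sqrt a\,w+\psi$ is positive, by Hopf's lemma. It solves $-\Delta u=f(r,u)$ with
\[
f(r,u)=M-\frac{\Delta\sqrt a}{\sqrt a}\,(u-\psi)+\frac{c^2}{r^2\sqrt a}\sum_i\chi_i\Big(\ell_i-P_i'\Big(\frac{u-\psi}{\sqrt a}\Big)\Big).
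\]
This function is smooth, because it equals $M$ outside the layers, and Claim 3 is evident. An integration by parts shows that $Q(\sqrt a\,\varphi)$ is the second variation of $I$ at $w$ in the direction $\varphi$, which gives Claim 1. Claim 2 holds with $W=\bar w$ and $q_i=\chi_i/\sqrt a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $T=(0,\pi)$. We use two layers, one increasing in $\theta$ and the other decreasing.

\textit{Part I.} For $\phi\not\equiv0$ with zero mean we have $\int(\phi^+)^2<\int\phi^2\le\int(\phi')^2$. By compactness there is $\vartheta<1$ such that $\int(\phi^+)^2\le\vartheta\int(\phi')^2$ for all such $\phi$. Fix $\lambda\in(1,1/\vartheta)$. Let $F$ be smooth, with $F=0$ on $(-\infty,0]$, $F''$ nondecreasing, and $F''=\lambda$ on $[1,+\infty)$. Since $F(w)\le\lambda(w^+)^2/2$, the functional
\[
E(w)=\int_0^\pi\Big(\frac12\,(w')^2-F(w)\Big)
\]
is coercive on the functions of mean $1$. Its minimizers in this class form a nonempty set $\mathcal N$, compact in $L^2$. The constant $1$ is not a minimizer, as its second variation along $\cos s$ is negative.

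Each $w\in\mathcal N$ solves an autonomous second order ODE with $w'(0)=w'(\pi)=0$. If $w'$ had an interior zero, $w$ would consist of $l\ge2$ monotone pieces, each the mirror image of the preceding one. Then $w(s/l)$ would have the same distribution as $w$ and a smaller Dirichlet integral, which is impossible. So $w$ is strictly monotone.

\textit{Part II.} The sign of $\ell(w)=\int_0^\pi w\cos s\,ds$ therefore splits $\mathcal N$ into two compact sets $\mathcal N_+$ and $\mathcal N_-$. They are exchanged by reflection, so both are nonempty. Let $\mathcal K=\mathcal N_+\times\mathcal N_-$, and let $\mathcal A$ consist of the pairs whose components have mean $1$. Choose $\rho$ so small that $d(W)\le\rho$ implies $\ell(W_1)>0>\ell(W_2)$.

No point of $\mathcal N\times\mathcal N$ satisfies $d=\rho$. By coercivity and lower semicontinuity, the infimum of $E(W_1)+E(W_2)$ over $\mathcal A\cap\{d=\rho\}$ is thus larger than $2\min E$. Consequently, for $W^0\in\mathcal K$ and $\Lambda$ large, the functional
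\[
J(W)=\Lambda\big(E(W_1)+E(W_2)\big)+\frac12\int(W_1-W_2)^2
\]
satisfies \eqref{barrier}.

\textit{Conclusion.} Lemma~\ref{layers}, with $j=k=2$ and $P_i=-\Lambda F$, gives a convex $f$ and a positive solution with $\lambda_3\ge0$. By Claim 2 of that lemma, $\int_0^\beta u(r,\theta)\cos(\pi\theta/\beta)\,d\theta$ takes both signs as $r$ varies. Hence $u$ is not symmetric about the bisector, and $u_\theta$ changes sign. By \eqref{bound}, $m(u)\ge2$.
\end{proof}

Note that $u,u_\theta\in H^1(\Om)$, so this solution belongs to the class considered in \cite{GG}.

\section{Proof of Theorem~\ref{disc}}\label{proofdisc}

We use three layers on the circle $T=\R/20\mathbb Z$. The outer layers carry equal symmetric bumps with different centers. The middle layer couples them in such a way that moving the centers either closer together or further apart costs energy. Put $\sigma_{p,q}=\one_{(p,q)}+\one_{(p-4,q+4)}$ and
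\begin{gather*}
W^*=\big(\sigma_{1,3},\ \ \one_{(-3,-1)\cup(1,3)}-\one_{(-1,1)},\ \ \sigma_{-3,-1}\big),\\
\mathcal E(W)=\int_T\Big(\frac52-W_1-W_3\Big)W_2+\frac18\int_TW_3 .
\end{gather*}
Let $\mathcal K$ be the set of translates of $W^*$, and let $\mathcal A=\{W\in H^1(T)^3:\int W_1=12\}$.

\begin{lemma}[Step functions]\label{steps}
There is $c_0>0$ with the following property. Let $W_1=\sigma_{1,3}$ and $W_3=\sigma_{-3+\xi,\,-1+\zeta}$, where $|\xi|,|\zeta|\le\frac12$. Let $|W_2|\le1$, with $W_2\ge0$ outside $(-2,2)$. Then
\[
\mathcal E(W)\ge\mathcal E(W^*)+c_0\|W-W^*\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $\xi^+=\max\{\xi,0\}$ and $\zeta^-=\max\{-\zeta,0\}$, and let
\[
X=(-3+\xi^+,\,-1+\zeta)\cup(1,\,3-\zeta^-),\qquad Y=(-1+\zeta,\,1).
\]
Up to finitely many points, $X\cup Y$ contains $(-2,2)$, and $h=W_1+W_3$ equals $3$ on $X$, equals $2$ on $Y$, and is at most $2$ elsewhere. With $Z=\one_X-\one_Y$, the assumptions on $W_2$ therefore give
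\[
\big(\tfrac52-h\big)(W_2-Z)\ge\tfrac12|W_2-Z|\qquad\text{almost everywhere}.
\]
Furthermore $\int(\frac52-h)Z=-3+\frac12(\xi^++\zeta^-)$ and $\int W_3=12+2(\zeta-\xi)$. In particular $\mathcal E(W^*)=-\frac32$, and
\[
\mathcal E(W)-\mathcal E(W^*)\ge\tfrac14(|\xi|+|\zeta|)+\tfrac12\|W_2-Z\|_1 .
\]
Both $\|W_3-W_3^*\|_1$ and $\|Z-W_2^*\|_1$ are $O(|\xi|+|\zeta|)$. So the right-hand side controls $\|W-W^*\|_1$, and hence $\|W-W^*\|_2^2$, all the functions being bounded by $2$.
\end{proof}

Next we introduce potentials that force $W$ to be close to the shape in Lemma~\ref{steps}. For small $\delta>0$ define lower semicontinuous functions on $\R$ by
\[
S_1=S_3=\begin{cases}0&\text{on }\{0,2\},\\ \delta/2&\text{on }[1-\delta,1+\delta],\\ 1/\delta&\text{elsewhere,}\end{cases}
\qquad
S_2=\begin{cases}0&\text{on }\{-1,0,1\},\\ 1/\delta&\text{elsewhere.}\end{cases}
\]
Let $e_1=e_3=2\int_0^2S_1$ and $e_2=6/\delta$, so that $e_i\le6/\delta$ for each $i$. Set
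\[
\mathcal S(W)=\sum_{i=1}^3\Big(\frac12\int_T\big((W_i')^2+S_i(W_i)^2\big)-e_i\Big).
\]
A solution of $w'=S_1(w)$ going from $0$ to $2$ follows a piecewise affine \emph{ramp}, unique up to translation. The ramp consists of two steep pieces of length $\delta(1-\delta)$, separated by a piece of length $4$ on which $|w-1|\le\delta$.

Let $W^0$ be obtained from $W^*$ as follows. In $W_1^*$ and $W_3^*$, replace each pair of consecutive jumps of the same sign by a ramp, or its mirror image, whose middle piece joins the two jump points. In $W_2^*$, replace each jump by a segment of slope $\pm1/\delta$. A ramp is antisymmetric about its midpoint, so the integral of the first component is unchanged. Thus
\begin{equation}\label{W0}
W^0\in\mathcal A,\qquad\mathcal S(W^0)=0,\qquad\|W^0-W^*\|_1\le C\delta .
\end{equation}

\begin{lemma}[Rigidity of the profiles]\label{rigid}
One can choose $\rho\in(0,\frac14)$ and $\delta>0$ so that $d(W^0)<\rho$, $\mathcal S(W)\ge0$ whenever $d(W)\le\rho$, and
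\[
\mathcal E(W^0)<\inf\{\mathcal E(W):W\in\mathcal A,\ d(W)=\rho,\ \mathcal S(W)=0\}.
\]
\end{lemma}

\begin{proof}
Let $W\in H^1(T)^3$ with $d(W)\le\rho$. After a translation, $\|W-W^*\|_2\le\rho$.

\textit{Part I.} Suppose that the $i$-th term of $\mathcal S(W)$ is nonpositive. Then the set where $S_i(W_i)=1/\delta$ has measure at most $12\delta$. Consider an arc of length $\frac12$ on which $W_i^*$ equals a zero $b$ of $S_i$. On this arc, $|W_i-b|\ge\frac12$ on a set of measure at most $4\rho^2$, and $0<|W_i-b|<\frac12$ on a set of measure at most $12\delta$. If $4\rho^2+12\delta<\frac12$, then $W_i=b$ at some point of the arc.

So, for $i=1,3$, the function $W_i$ takes the values $0$ and $2$. For $i=2$, it takes the values $1,-1,1,0$ at points of $(-\frac32,-1)$, $(-1,1)$, $(1,\frac32)$, $(9,11)$, respectively. In each case
\[
\frac12\int_T\big((W_i')^2+S_i(W_i)^2\big)\ge\int_TS_i(W_i)\,|W_i'|\ge e_i .
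\]
This proves that $\mathcal S(W)\ge0$. Moreover, if $\mathcal S(W)=0$, then each $W_i$ is monotone between consecutive selected points and $|W_i'|=S_i(W_i)$ almost everywhere.

\textit{Part II.} Let now $W\in\mathcal A$, $d(W)=\rho$ and $\mathcal S(W)=0$. By Part I, $|W_2|\le1$, and $W_2\ge0$ outside $(-\frac32,\frac32)$. Also, each of $W_1$ and $W_3$ consists of a ramp, a mirrored ramp and two plateaus. Hence, for suitable $p,q,p',q'$,
\[
\|W_1-\sigma_{p,q}\|_1+\|W_3-\sigma_{p',q'}\|_1\le C\delta,\qquad\int\sigma_{p,q}=\int W_1=12 .
\]
In particular $q-p=2$. The two step functions lie within $\rho+C\sqrt\delta$ of $W_1^*$ and $W_3^*$ in $L^2$. So, for $\rho$ and $\delta$ small, the numbers $p,p',q'$ lie within $\frac14$ of $1,-3,-1$. After a translation by at most $\frac14$, the triple $(\sigma_{p,q},W_2,\sigma_{p',q'})$ satisfies the assumptions of Lemma~\ref{steps}. Its $L^2$-distance from $W^*$ is at least $\rho-C\sqrt\delta$. Therefore
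\[
\mathcal E(W)\ge\mathcal E(W^*)+c_0(\rho-C\sqrt\delta)^2-C\delta .
\]
By \eqref{W0}, $\mathcal E(W^0)\le\mathcal E(W^*)+C\delta$ and $d(W^0)\le C\sqrt\delta$. It suffices to fix $\rho$ small and then take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
Fix $\rho$ and $\delta$ as in Lemma~\ref{rigid}. The set $\Sigma=\{W\in\mathcal A:d(W)=\rho\}$ is weakly closed in $H^1(T)^3$, and $\mathcal E$ is bounded and weakly continuous on it. We use twice the following elementary fact. If weakly lower semicontinuous functionals on $\Sigma$ form an increasing sequence, and the first one has bounded sublevel sets, then their infima converge to the infimum of the limit.

\textit{Part I.} The functional $\mathcal S$ is weakly lower semicontinuous by Fatou's lemma, and it is nonnegative on $\Sigma$. As $\Lambda\to\infty$, the functionals $\Lambda\mathcal S+\mathcal E$ increase to $\mathcal E$ where $\mathcal S=0$, and to $+\infty$ elsewhere on $\Sigma$. By Lemma~\ref{rigid} we can fix $\Lambda$ such that
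\[
\inf_\Sigma(\Lambda\mathcal S+\mathcal E)>\mathcal E(W^0).
\]

\textit{Part II.} Choose smooth functions $V_{i,n}\ge0$, constant outside a compact set, which increase to $S_i^2/2$ as $n\to\infty$. Define $\mathcal S_n$ as $\mathcal S$, with $V_{i,n}$ in place of $S_i^2/2$. For $n$ large,
\[
\inf_\Sigma(\Lambda\mathcal S_n+\mathcal E)>\mathcal E(W^0)\ge\Lambda\mathcal S_n(W^0)+\mathcal E(W^0).
\]
Up to an additive constant, $\Lambda\mathcal S_n+\mathcal E$ is the functional \eqref{J} with
\[
P_1=\Lambda V_{1,n}-\tfrac12w^2,\quad P_2=\Lambda V_{2,n}-w^2+\tfrac52w,\quad P_3=\Lambda V_{3,n}-\tfrac12w^2+\tfrac18w .
\]
Lemma~\ref{layers}, with $G=A$, $k=3$ and $j=1$, provides a smooth $f$ and a positive solution $u$ of Morse index at most one. The radial average $W_2$ of Claim 2 in that lemma is within $\rho<\frac14$ of a translate of $W_2^*$ in $L^2$. Hence
\begin{equation}\label{humps}
W_2-\tfrac12\ \text{ has alternating signs at four cyclically ordered points of }T.
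\end{equation}

\textit{Conclusion.} By \eqref{humps}, $u$ is not radial. So $u_\theta$ is a sign-changing eigenfunction of $L_u$ with eigenvalue zero, and the Morse index is exactly one.

Suppose that $u$ is symmetric about a line, which must pass through the origin. Its restriction to one half of $A$ solves \eqref{P} with $\beta=\pi$. This restriction has index at most one, since test functions extend evenly to elements of $H_0^1(A)$. By Theorem~\ref{main}, $u$ is monotone in $\theta$ on each half of $A$. Then $W_2$ is monotone on two complementary arcs, contradicting \eqref{humps}.
\end{proof}

\section{Symmetry and monotonicity in unbounded domains}

We return to problem \eqref{P}, with no boundedness assumption on $\omega$. Recall that $\mathcal V(R)$ is the integral of $u_\theta^2$ over $\Om\cap\{|y|<R\}$.

\begin{theorem}\label{unb}
Let $u$ solve \eqref{P}. Assume that $\mathcal V(R)<\infty$ for all $R$ and that
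\begin{equation}\label{growth}
\int^{+\infty}\frac{R\,dR}{\mathcal V(R)}=+\infty .
\end{equation}
Then $n(u_\theta)\le m(u)$. Moreover Claims 1--3 of Theorem~\ref{main} hold, with the last sentence of Claim 2 replaced by the assertion that $Q\ge0$ on $C^1_c(\Om)$.
\end{theorem}

The corresponding result of Gladiali and Greco \cite[Theorem 6.4]{GG} assumes that $f$ is convex, that $m(u)\le1$, that $\omega=(r_1,+\infty)\times\R^{N-2}$, and that $\nabla u\in L^2(\Om)$. Since $|u_\theta|\le r|\nabla u|$, the last assumption gives $\mathcal V(R)=O(R^2)$, which implies \eqref{growth}. Conditions such as \eqref{growth} are familiar from parabolicity criteria and Liouville theorems \cite{Karp,Moschini}. The next result shows that this one is optimal here.

\begin{theorem}\label{sharp}
Let $N=2$, $\omega=(1,+\infty)$ and $\beta>0$. Let $\Psi\colon[1,+\infty)\to[1,+\infty)$ be nondecreasing, with
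\[
\int_1^{+\infty}\frac{dR}{R\,\Psi(R)}<+\infty .
\]
Then there are $f$ and a solution of \eqref{P}, with $g=0$, such that $m(u)=0$, $u_\theta>0$ in $\Om$, and $\mathcal V(R)\le CR^2\Psi(R)$.
\end{theorem}

Thus, for nondecreasing $\Psi$, the bound $\mathcal V(R)=O(R^2\Psi(R))$ guarantees \eqref{bound} if and only if the above integral diverges. Reflecting the solution of Theorem~\ref{sharp} in one face produces a solution of index zero, in the sector of opening $2\beta$, that is not even monotone.

\section{Proof of Theorems~\ref{unb} and~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{unb}]
We may assume that $v\not\equiv0$. For large $i$ let $b_i=4^i/\mathcal V(2^{i+1})$. Since $\mathcal V$ is nondecreasing, \eqref{growth} implies $\sum b_i=\infty$. Given a large $j$, choose $l$ such that $b:=b_j+\dots+b_l\ge j$. Let $\eta_j$ equal $1$ for $|y|\le2^j$, decrease linearly in $|y|$ by the amount $b_i/b$ on $2^i\le|y|\le2^{i+1}$ for $i=j,\dots,l$, and vanish afterwards. Then
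\[
\int|\nabla\eta_j|^2v^2\le\sum_{i=j}^l\frac{b_i^2}{b^2}\,4^{-i}\,\mathcal V(2^{i+1})=\frac1b\le\frac1j .
\]
Proposition~\ref{count} gives $n(u_\theta)\le m(u)$. The three claims follow as in Section~\ref{proofmain}, using \eqref{picone} for the assertion on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $t=\log r$. By mollifying $\Psi(e^{t-1})$, we find a smooth function $h(t)$, positive for $t>0$ and equal to $t$ near $0$, such that
\[
h(t)^2\le C\Psi(e^t),\qquad \tau(t):=\int_t^{+\infty}h^{-2}<\infty\quad\text{for }t>0 .
\]

\textit{Part I. Angular profiles.} Let $I=[\frac\beta{10},\frac{9\beta}{10}]$ and $I'=[\frac\beta5,\frac{4\beta}5]$. Let $p(\theta)\ge0$ be smooth, symmetric about $\frac\beta2$, nonincreasing on $[0,\frac\beta2]$, and zero exactly on $I$. For real $k\ge0$, let $\mu_k$ be the first Dirichlet eigenvalue of $-\partial_\theta^2+kp$ on $(0,\beta)$. Let $\phi_k$ be its eigenfunction, normalized by $\phi_k(\frac\beta2)=1$; it depends smoothly on $k$. By domain monotonicity,
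\[
\mu_k\le\mu^*:=(5\pi/4\beta)^2 .
\]
On $(0,\frac\beta2)$ the function $\phi_k$ is first convex (possibly on an empty interval) and then concave, with $\phi_k'(0)>0=\phi_k'(\frac\beta2)$. Hence $\phi_k\le1$. On $I'$ we have $\phi_k=\cos(\sqrt{\mu_k}\,(\theta-\frac\beta2))\ge c_1:=\cos\frac{3\pi}8$.

For $\varrho>0$, let $\nu(k,\varrho)$ be the first Neumann eigenvalue of $-\partial_\theta^2+kp+\varrho\one_{I'}$ on $(0,\beta)$. It is nondecreasing in both arguments. As $k\to\infty$, it tends to the first Dirichlet eigenvalue of $-\partial_\theta^2+\varrho\one_{I'}$ on $I$, which exceeds $\mu^*$. As $\varrho\to\infty$, we have $\nu(0,\varrho)\to(5\pi/2\beta)^2>\mu^*$. Now the function
\[
\varrho(t)=\frac{c_1^2}{4\,h(t)^4\,\tau(t)^2}
\]
is positive and continuous, and it tends to $+\infty$ as $t\to0$. So there is a smooth $k(t)\ge0$, vanishing near $t=0$, such that
\begin{equation}\label{nu}
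\nu(k(t),\varrho(t))\ge\mu^*\ge\mu_{k(t)}\qquad\text{for all }t>0 .
\end{equation}

\textit{Part II. The solution.} Put $v=h(t)\,\phi_{k(t)}(\theta)$ and $u=\int_{\beta/2}^\theta v\,d\theta'$. The boundary conditions of \eqref{P} hold with $g=0$, and
\[
\mathcal V(R)\le\beta\int_0^{\log R}h^2e^{2t}\,dt\le CR^2\Psi(R).
\]
For $r>1$ the function $u(r,\cdot)$ is strictly increasing. We can thus define $f(r,\cdot)$ on its range by $f(r,u(r,\theta))=-\Delta u(r,\theta)$. Differentiation in $\theta$ gives
\[
-r^2f'(r,u)=\frac{v_{tt}}v+kp-\mu_k .
\]
The right-hand side is smooth up to the faces, where $v$ has simple zeros and $v_{tt}$ vanishes. Extend $f(r,\cdot)$ affinely outside the range, as a $C^1$ function. Near $r=1$ we have $f=(\pi/\beta)^2r^{-2}u$. So $f$ and $f'$ are continuous on $\overline\omega\times\R$.

\textit{Part III. Stability.} Let $\varphi\in\mathcal T$ and $\xi=\varphi/v$. For each $\theta\in(0,\beta)$,
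\[
\int\Big(\varphi_t^2+\frac{v_{tt}}v\,\varphi^2\Big)dt=\int v^2\xi_t^2\,dt\ge0 .
\]
If $\theta\in I'$, then $c_1h\le v\le h$, and Hardy's inequality in the variable $\tau$ gives
\[
\int v^2\xi_t^2\,dt\ge c_1^2\int h^2\xi_t^2\,dt\ge\frac{c_1^2}4\int\frac{\xi^2}{h^2\tau^2}\,dt\ge\int\varrho\,\varphi^2\,dt .
\]
Consequently
\[
Q(\varphi)\ge\iint\Big(\varphi_\theta^2+\big(kp+\varrho\one_{I'}-\mu_k\big)\,\varphi^2\Big)\,d\theta\,dt,
\]
which is nonnegative by \eqref{nu}. Hence $m(u)=0$.
\end{proof}

\end{document}
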